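\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Ramsey Numbers of Trees with Class Ratio at Most Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a tree whose bipartition classes have sizes $t_1\ge t_2$, and let $D(t_1,t_2)$ be the double star with the same class sizes. We prove that
\[r(T)\le(1+o(1))\,r(D(t_1,t_2))\]
whenever $t_1\le 2t_2$, with no assumption on the degrees of $T$. Combined with bounds of Norin, Sun, and Zhao for double stars, this shows that Burr's 1974 formula $r(T)=\max(2t_1,t_1+2t_2)-1$ is asymptotically correct for all trees with $t_1\le1.699\,t_2$. It also shows that no large tree, of any class ratio, exceeds the formula by more than $5.4\%$, whereas an excess of $5\%$ is known to occur asymptotically. Finally, it reduces a question of Norin, Sun, and Zhao about all trees with $t_1=2t_2$ to their question about double stars.
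\end{abstract}
\maketitle

\section{Introduction}

The \emph{Ramsey number} $r(G)$ of a graph $G$ is the least order of a complete graph that contains a monochromatic $G$ however its edges are colored red and blue. We call a tree a \emph{$(t_1,t_2)$-tree} if its bipartition classes have sizes $t_1\ge t_2$. In 1974, Burr \cite{Burr} conjectured that the Ramsey number of such a tree is
\[r_B(T)=\max(2t_1,\;t_1+2t_2)-1.\]
Haxell, \L uczak, and Tingley \cite{HLT} proved this asymptotically for trees of maximum degree $o(|T|)$. Montgomery, Pavez-Sign\'e, and Yan \cite{MPY} proved it exactly for maximum degree at most $c|T|$, where $c$ is a small constant. Among trees with large degrees, Karamchedu, Karamchedu, Klawe, and Vindas-Mel\'endez \cite{KKKV} recently confirmed it for most even-linked double stars, and their paper is our starting point.

The conjecture is false in general. The \emph{double star} $D(t_1,t_2)$ is the $(t_1,t_2)$-tree with two adjacent vertices of degrees $t_1$ and $t_2$. In 1979, Grossman, Harary, and Klawe \cite{GHK} found double stars that exceed the formula by one. In 2016, Norin, Sun, and Zhao \cite{NSZ} showed that
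\begin{enumerate}
\item $D(t_1,t_2)$ obeys the formula if $t_1\le1.699\,t_2$,
\item it exceeds the formula by a constant factor if $t_1/t_2$ tends to a limit in $(7/4,105/41)$,
\item $(4.2-o(1))k\le r(D(2k,k))\le(4.216+o(1))k$.
\end{enumerate}
The last item answered a question of Erd\H os, Faudree, Rousseau, and Schelp \cite{EFRS}. Norin, Sun, and Zhao asked whether $r(D(2k,k))=(4.2+o(1))k$. As a more ambitious problem, they asked whether $(4.2+o(1))k$ is an upper bound for \emph{every} $(2k,k)$-tree.

The underlying problem is to find
\[f(t_1,t_2)=\max\{r(T):T\text{ is a }(t_1,t_2)\text{-tree}\}.\]
In 2026, Das, Reed, and Skokan \cite{DRS} found the order of magnitude of $f(t_1,t_2)-2t_1$ for $t_1\ge2t_2$. Their upper bound argument concerns $t_1\ge500t_2$. For $t_1\le2t_2$, the best general upper bound that we know of is $2|T|-2$ \cite{Zhao}, which lies between $33\%$ and $50\%$ above Burr's formula.

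In this paper, we prove that
\[f(t_1,t_2)=(1+o(1))\,r(D(t_1,t_2))\]
when $t_2\le t_1\le2t_2$ (Theorem \ref{thm:main}). Some restriction on the ratio is needed, since by \cite{GHK,DRS} the statement fails for every fixed ratio $t_1/t_2\ge3$. The consequences listed in the abstract form Corollary \ref{cor:main}.

\subsection{Outline}
Section \ref{sec:lower} records lower bounds for double stars, which are also an input to our upper bound. Section \ref{sec:upper} solves a fractional version of the problem, in which the tree is replaced by a weighted \emph{skeleton} on fourteen vertices. Section \ref{sec:splits} restricts the colorings in which a skeleton fails to fit, and Sections \ref{sec:large} and \ref{sec:small} finish the argument in two complementary cases. Section \ref{sec:conclusion} contains the main theorem and some open problems. Appendix \ref{sec:transfer} passes from skeletons to trees.

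Cutting a tree at a few vertices and placing these in two adjacent clusters of a regular partition is a standard method; see \cite{PS,Zhao}. Unbalanced fractional matchings are used to embed trees in \cite{HLT,DPRS}, and our skeletons are a variant of the skew-matching pairs of \cite{DPRS}. Lemma \ref{lem:count} is a counting argument from \cite{NSZ}. The colorings in Lemma \ref{lem:small} resemble the examples of \cite{DRS}.

\subsection{AI Usage Disclosure}
This paper, including its proofs, was produced by an AI model. Theorem \ref{thm:main} uses no machine computation. The constants in Corollary \ref{cor:main} rely on the flag algebra computation in \cite{NSZ}.

\section{Lower Bounds}\label{sec:lower}

\begin{lemma}[Due to Burr, \cite{Burr}, and Norin, Sun, and Zhao, \cite{NSZ}]\label{lem:lower}
Every tree satisfies $r(T)\ge r_B(T)$. Moreover, uniformly for $t_2\le t_1\le2t_2$,
\[r(D(t_1,t_2))\ge(1-o(1))\max\Big(t_1+2t_2,\ \frac{10t_1+5t_2}{6},\ \frac{21t_1}{10}\Big).\]
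\end{lemma}

The last two terms come from blow-ups of $C_5$ and of the line graph of $K_7$. They are stated in \cite[Corollary 4.4]{NSZ} for sequences along which $t_1/t_2$ converges, and uniformity follows by compactness.

\section{Upper Bounds}\label{sec:upper}

\subsection{Preliminaries}

\begin{definition}
A \emph{template} is a finite set $V$ of vertices of equal positive \emph{mass}, in which every pair $uv$, including every loop $vv$, is a red or a blue edge. In this section, $|X|$ is the mass of $X\subseteq V$, and $N=|V|$. We write $R(v)$ and $B(v)$ for the red and blue neighborhoods of $v$, and call their masses the \emph{degrees} of $v$. Let $R(X)=\bigcup_{v\in X}R(v)$. A set $P$ is \emph{red-complete} to $Q$ if $Q\subseteq R(v)$ for all $v\in P$. It is a \emph{red clique} if it is red-complete to itself.
\end{definition}

All definitions and lemmas also apply with the colors interchanged.

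\begin{definition}
A \emph{skeleton} consists of two adjacent \emph{hubs} $x$ and $y$, each with three \emph{limbs}. For $i=1,2,3$, the $i$-limb is a path on $i$ \emph{nodes} whose first node, the \emph{root}, is joined to the hub. The nodes have positive weights, which do not decrease along a limb. The $2$-limbs and $3$-limbs are \emph{long}, and their last nodes are \emph{tips}. The second node of a long limb is \emph{even}, and all other nodes are \emph{odd}. The three limbs at a hub form its \emph{part}.

The odd nodes at $x$ and the even nodes at $y$ are the \emph{$a$-nodes}, with total weights $a_1$ and $a_2$, respectively. The even nodes at $x$ and the odd nodes at $y$ are the \emph{$b$-nodes}, with total weights $b_1$ and $b_2$. We set $a=a_1+a_2$, $b=b_1+b_2$, and $n=a+b$.
\end{definition}

\begin{definition}
A \emph{placement} at a red edge $uv$, possibly a loop, maps the skeleton to $V$ so that $x\mapsto u$, $y\mapsto v$, and edges go to red edges. The \emph{load} of a vertex is the weight mapped to it. The skeleton \emph{fits} if, at some fixed edge of either color, there is a random placement in which no expected load exceeds the mass of its vertex.

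A red edge $uv$ is \emph{rich} if $|R(u)|\ge a$ and $|R(u)\cup R(v)|\ge n$.
\end{definition}

Thus, once the hubs are placed, each limb may be divided into fractions that are placed separately. A \emph{portion} of a set of limbs consists of some fraction of each.

A rich edge plays the role of a double star. Our goal (Lemma \ref{lem:fit}) is to show that the skeleton fits in every template that has a rich edge and satisfies
\begin{equation}\label{eq:hyp}
b\le a\le2b,\qquad N\ge\max\Big(a+2b,\ \frac{10a+5b}6,\ \frac{21a}{10}\Big).
\end{equation}
Until then, \emph{we assume that \eqref{eq:hyp} holds and that the skeleton does not fit}. In particular,
\begin{equation}\label{eq:Kab}
\text{no set of mass at least $a$ is complete in one color to a disjoint set of mass at least $b$.}
\end{equation}

\subsubsection{Notation}
We write $z_+=\max(z,0)$ and use the following quantities.
\begin{itemize}
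\item Let $p=a_1+b_2$ and $q=b_1+a_2$ be the total odd and even weights.
\item Let $\kappa=N-n$, $e=N-2a$, $\tau=n-N/2=b-e/2$, and $h=b-e=a-\kappa=n-(N-a)$.
\item Let $\ell$ be the weight of the $1$-limb at $x$, and let $w_1\le w_2$ be the weights on the $2$-limb at $y$.
\item Let $\lambda$ be the total weight of the two tips that are $a$-nodes. These belong to the $3$-limb at $x$ and the $2$-limb at $y$.
\end{itemize}
Comparing $a$-weight with $b$-weight limb by limb gives
\begin{equation}\label{eq:lambda}
\lambda\ge a-b-\ell,\qquad \lambda\ge w_2-w_1\ge a_2-b_2=q-b.
\end{equation}
The bounds on $N$ in \eqref{eq:hyp} say that $a+e\ge2b$, $a+3e\ge5b/2$, and $10e\ge a$. We will freely use these inequalities and their consequences
\begin{equation}\label{eq:num}
\kappa\ge\max(b,\tau,N/4),\quad a\ge2h,\quad e\ge\tfrac5{26}b,\quad4a+9e\ge9b,\quad2nN\ge(n+a)^2.
\end{equation}
The last one is equivalent to $2ne\ge b^2$, and $6ne-3b^2\ge(a+b)(5b-2a)-3b^2=(2b-a)(2a+b)\ge0$.

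\subsubsection{Prices and matchings}
Given \emph{prices} $\pi:V\to[0,\infty)$, let $\pi(X)$ be the sum of price times mass over $X$. The \emph{cost} of a placement is the sum of price times load. Since the skeleton does not fit, the separating hyperplane theorem gives each edge $uv$ a \emph{certificate}: prices under which every placement at $uv$ costs more than $\pi(V)$.

For $0<s\le N$, let $c_s$ be the largest number with $|\{\pi\ge c_s\}|\ge s$, so that $|\{\pi>c_s\}|<s$. Replacing $\pi$ by $(\pi-c_n)_+$ lowers each cost by at most $nc_n$ and lowers $\pi(V)$ by at least $nc_n$. We therefore assume that \emph{a certificate vanishes somewhere on every set of mass at least $n$}.

For $\rho\ge1$, a red \emph{$\rho$-matching of size $t$} from $A$ to $C$ assigns nonnegative weights with sum $t$ to the red edges $zz'$ with \emph{tail} $z\in A$ and \emph{head} $z'\in C$. An edge of weight $\omega$ loads its head by $\omega$ and its tail by $\omega/\rho$, and no vertex may be loaded beyond its mass. A \emph{matching} is a $1$-matching. If $A$ and $C$ are disjoint and no such $\rho$-matching exists, then the max-flow min-cut theorem gives $Z\subseteq A$ and $Z'\subseteq C$ such that
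\begin{equation}\label{eq:cover}
\rho|Z|+|Z'|<t\quad\text{and}\quad A\setminus Z\text{ is blue-complete to }C\setminus Z'.
\end{equation}
For overlapping sets we use the following substitute.

\begin{lemma}\label{lem:round}
Let $A\subseteq U\subseteq V$ and $\rho\ge1$. Suppose that prices on $U$ satisfy $\pi(z)+\rho\pi(z')\ge1+\rho$ for all red edges $zz'$ with $z\in A$ and $z'\in U$. Then there are disjoint sets $L\subseteq U$, $Z\subseteq A$, and $W\subseteq U\setminus A$ with
\[R(L)\cap A\subseteq Z,\qquad R(L\cap A)\cap U\subseteq Z\cup W,\qquad|U\setminus L|+\rho|Z|+|W|/\rho\le\pi(U).\]
\end{lemma}
\begin{proof}
For a uniformly random $\theta\in(0,1)$, take $L=U\cap\{\pi\le1-\theta\}$, $Z=A\cap\{\pi\ge1+\rho\theta\}$, and $W=(U\setminus A)\cap\{\pi\ge1+\theta/\rho\}$. The inclusions always hold, and the inequality holds in expectation.
\end{proof}

\subsection{Splits, Cliques, and Degrees}\label{sec:splits}

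\begin{definition}
A \emph{red split} is a pair $(P,Q)$ of disjoint sets, called its \emph{sides}, which have mass at least $b$ each and are red-complete to each other. Its \emph{width} is $N-|P|-|Q|$.
\end{definition}

\begin{lemma}\label{lem:split}
There is no split whose width $s$ satisfies any of the following:
\[\textup{(i) }s\le\min(h,\lambda+e);\qquad\textup{(ii) }s\le\min(b,q-\kappa);\qquad\textup{(iii) }s\le\tau\text{ and }a_2\ge\kappa.\]
\end{lemma}
\begin{proof}
Suppose that $(P,Q)$ is such a red split. In all cases $s\le b$, so $|P|+|Q|\ge n$. By \eqref{eq:Kab}, the numbers $t=a-|P|$ and $t'=a-|Q|$ are positive. Their sum is $\sigma=s-e$.

In case (ii), we have $\lambda\ge a_2-b_2\ge s$ by \eqref{eq:lambda}, so we may assume that $s>h$, as otherwise (i) applies. Set $\rho=1+s/b$ in case (ii), and $\rho=1$ otherwise. In cases (ii) and (iii), we then have $a_2\ge\max(\rho b_2,\sigma,h)$.

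\emph{An attempt in red.} Suppose there is a red $\rho$-matching of size $t$ from $Q$ to $V\setminus P$. Place $x$ in $Q$ and $y$ in $P$. In case (i), put weight $t$ of the tips counted by $\lambda$ on the heads, with their neighbors on the tails. In the other cases, put a fraction $t/a_2$ of the part at $y$ on the matching, with even nodes on heads and odd nodes on tails. The remaining $a$-weight fills $P$, and the remaining $b$-weight goes into $Q$, whose total load is at most $b+t\le|Q|$. Hence the skeleton fits.

So no such $\rho$-matching exists. By linear programming duality, Lemma \ref{lem:round} applies with $A=Q$, $U=V\setminus P$, and $\pi(U)<t(1+1/\rho)$. The resulting sets satisfy $|Z|+|W|<t$. Put $I=L\cap Q$ and $K=U\setminus(Z\cup W)$. Then $I\subseteq K$, the set $I$ is blue-complete to $K$, and
\[|K|>N-a,\qquad|I|>a-\sigma-t/\rho.\]
Exchanging $P$ and $Q$ gives sets $I'\subseteq P$ and $K'\subseteq V\setminus Q$ with the same properties, with $t'$ in place of $t$. Note that $I\cap K'=I'\cap K=\emptyset$ and $|K\cup K'|\ge N-\sigma\ge n$. By symmetry, assume that $|I|\ge|I'|$. With $J=a-\sigma-\sigma/(2\rho)$, we have
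\[|I|\ge J,\qquad|I|+|I'|\ge2J,\qquad|I'|\ge a-\sigma-\sigma/\rho.\]

\emph{An embedding in blue.} Since $2(N-a)>N$, there is a vertex $u\in K\cap K'$. We will place one hub at $u$ and the other in $I$, and we call their parts the \emph{first} and the \emph{second}, respectively. In the first part, \emph{mark} every node except the tips. The marked weight there is at most the odd weight. In the second part, mark the odd nodes or the even nodes, whichever weigh less. We claim that the first part can be chosen so that
\begin{enumerate}
\item[(a)] the total marked weight is at most $2J$;
\item[(b)] $J\ge h$, and the marked weight of the second part is at most $J$;
\item[(c)] some portion $G$ of the first part has weight $h$ and marked weight at most $|I'|$.
\end{enumerate}
Given this, enlarge $G$ until its marked weight is $|I'|$, or its weight is $N-a=n-h$, or it is the whole first part. In each event, (a) and (b) show that the marked weight outside $G$ is at most $|I|$. Send the marked nodes of $G$ to $I'$ and its other nodes to $K'$. Send the remaining marked nodes to $I$ and everything else to $K$. All edges used are blue. Both $G$ and its complement weigh at most $N-a$, and $n\le|K\cup K'|$. Hence Hall's condition holds for these four demands, and the skeleton fits.

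It remains to prove the claim. In cases (ii) and (iii), let the first part be the one at $y$. It weighs at least $h$ and at most half of it is marked, so (c) follows if $|I'|\ge h/2$. The total marked weight is at most $\min(p,b)$.

In case (ii), $s\le b$ gives $\sigma\le h$ and $\sigma/\rho\le h/2$. Thus $|I'|\ge a-3h/2\ge h/2$. Since $4a+9e\ge9b$,
\[J\ge a-s+e-h/4\ge2b-e-s=n-\kappa-s\ge\max(p,h),\]
which gives (a) and (b).

In case (iii), we have $0<\sigma\le b-3e/2$. Thus $|I'|\ge a-2b+3e\ge b/2$ and $J\ge b-3e/4\ge\max(h,b/2)$. This suffices, because $a_1\le a-\kappa=h$.

In case (i), we have $\sigma\le b-2e$, so $J\ge a+3e-3b/2\ge b$. For either choice of the first part, the total marked weight is at most $a\le2b$, so (a) and (b) hold. Put $\omega=\sigma/2-e$. Then $|I'|\ge b-\sigma/2=h-\omega$, and $\omega\le b/2-2e\le\min(e,h/3)$.

Some part has weight at least $h$ and tip weight at least $\omega$. If both parts weigh at least $h$, this follows from $\lambda\ge\sigma$. Otherwise, one part weighs more than $n-h=a+e$, so its even weight, and hence its tip weight, exceeds $e$. Take this part as the first, and form $G$ by using its long limbs before its $1$-limb. A tip carries at least a third of the weight of its limb, so $G$ has tip weight at least $\min(\omega,h/3)=\omega$. This gives (c).
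\end{proof}

\begin{lemma}\label{lem:clique}
Let $I$ be a blue clique with $|I|\ge b$, and let $t=|R(I)|-\kappa$. Then $t>0$, and neither of the following holds:
\[\textup{(i) }t\le\min\big(h,\lambda+e,\max(q,\lambda)\big);\qquad\textup{(ii) }t\le\min(b,q-\kappa).\]
\end{lemma}
\begin{proof}
The set $K=V\setminus R(I)$ contains $I$, is blue-complete to $I$, and has mass $n-t$. Place both hubs at one vertex of $I$. If $t\le0$, the skeleton fits with its $b$-nodes in $I$ and its $a$-nodes in $K$. Hence $t>0$.

In case (i), let $\rho=1$ and take a portion of the long limbs with tip weight $t$. This is possible because the tips weigh at least $\max(q,\lambda)$. In case (ii), let $\rho=w_2/w_1$ and take such a portion of the $2$-limb at $y$, using \eqref{eq:lambda}.

Suppose there is a blue $\rho$-matching of size $t$ from $K$ to $R(I)$. Put the tips of the portion on the heads and their neighbors on the tails. When a $3$-limb uses a tail outside $I$, put its root in $I$. Outside the portion, put the neighbors of the tips in $I$. The load on $I$ is so far at most the total weight of the neighbors of tips, which is at most $b$. Each remaining node has all its neighbors in $I$, so it may go anywhere in $K$. The total load on $K$ is $n-t$, so the skeleton fits.

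Therefore \eqref{eq:cover} makes $K\setminus Z$ red-complete to $R(I)\setminus Z'$, where $\rho|Z|+|Z'|<t$. The second set has mass at least $\kappa$. The first has mass at least $n-t-t/\rho\ge b$, since $2t\le2h\le a$ in case (i) and $t+t/\rho\le t+w_1\le w_2\le a$ in case (ii). This is a split of width less than $t$, contradicting Lemma \ref{lem:split}.
\end{proof}

\begin{lemma}\label{lem:degree}
Let $\delta=\min(N/2,\max(q,b))$. Every vertex with a blue loop has red degree at least $\delta$.
\end{lemma}
\begin{proof}
We treat both colors at once. Choose a vertex $w$ whose degree in the color of its own loop is largest. Say that this color is red, and let $A=R(w)$ and $d=N-|A|$. Every vertex then has degree at least $d$ in the color opposite to its loop.

Suppose that $d<\delta$, and put $t=n-|A|=d-\kappa$. Then $t<\tau\le b$, and either $t<0$ or $t<q-\kappa$. Take a certificate for the loop $ww$, scaled so that $\pi(V)=n$. Placing all odd nodes at $z$ and all even nodes at $z'$ shows that
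\[p\,\pi(z)+q\,\pi(z')>n\quad\text{for every red edge $zz'$ with $z\in A$.}\]

\emph{Case 1: $p\le q$.} Apply Lemma \ref{lem:round} with $U=V$ and $\rho=q/p$. Its inequality gives
\[|L|\ge\kappa+|Z|\qquad\text{and}\qquad|Z|/p+|W|/q\le1.\]
If $L\cap A=\emptyset$, then $|L|\le d$, so $|Z|\le t$ and $|A\setminus Z|\ge n-2\tau=\kappa$. Thus $(A\setminus Z,L)$ is a blue split of width at most $t$, contradicting Lemma \ref{lem:split}(ii).

Otherwise, $I=L\cap A$ is a nonempty blue clique with $R(I)\subseteq Z\cup W$. Hence $|Z|+|W|\ge d\ge|L\setminus A|+|W|$, and so $|I|\ge|L|-|Z|\ge\kappa$. We also have $|R(I)|\le q$. Finally, $|W|\le d\le N/2$ and \eqref{eq:num} give
\[|R(I)|\le|W|+p\Big(1-\frac{|W|}q\Big)\le N+n-q-\frac{nN}{2q}\le N+n-\sqrt{2nN}\le N-a=\kappa+b.\]
This contradicts Lemma \ref{lem:clique}(ii).

\emph{Case 2: $p>q$.} Let $\rho=p/q$ and $\zeta=\rho(q-\kappa)$. If $q>\kappa$, then $0<2(q-\kappa)<n-2\kappa\le h\le b$, and
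\[\zeta-(q-\kappa)=\frac{(q-\kappa)(n-2q)}q\le\frac{(n-2\kappa)^2}{8b}\le\frac h8\le e.\]
Together with \eqref{eq:lambda}, this shows that
\begin{equation}\label{eq:zeta}
\rho t\le\zeta\le\min(h,\lambda+e,q)\quad\text{if }q>\kappa,\text{ and in particular if }t\ge0.
\end{equation}
For $0<\theta<1$, let $L_\theta=\{\pi\le1-\theta\}$, $W_\theta=\{\pi\ge1+\rho\theta\}$, and $Z_\theta=\{\pi\ge1+\theta/\rho\}$. Let $\theta_0=(1-\min_A\pi)_+$. We claim that
\begin{align}
N-|L_\theta|+\rho|W_\theta|&>n+t_+(\rho^2-1)&&\text{for }\theta<\theta_0,\label{eq:low}\\
N-|L_\theta|+|Z_\theta|/\rho&>n&&\text{for }\theta>\theta_0.\label{eq:high}
\end{align}

For $\theta<\theta_0$, the set $I=L_\theta\cap A$ is a nonempty blue clique with $R(I)\subseteq W_\theta$, so $|W_\theta|\ge d$. If \eqref{eq:low} fails, then
\[|I|\ge|L_\theta|-d\ge\kappa+(\rho-1)\big(d-t_+(\rho+1)\big)\ge\kappa,\]
where for $t>0$ we used $d=\kappa+t$ and $\rho t\le h\le\kappa$. Since $N-|L_\theta|\ge|W_\theta|$, the failure also gives $|W_\theta|\le q+t_+(\rho-1)$. Thus $|R(I)|-\kappa$ is at most $0$ if $q\le\kappa$, and at most $\zeta$ otherwise. By \eqref{eq:zeta}, this contradicts Lemma \ref{lem:clique}.

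For $\theta>\theta_0$, the set $L_\theta$ misses $A$ and is blue-complete to $A\setminus Z_\theta$. If \eqref{eq:high} fails, then $(N-|A|-|L_\theta|)+|Z_\theta|/\rho\le t$. It follows that $t\ge0$, $|L_\theta|\ge\kappa$, and $|A\setminus Z_\theta|\ge n-t-\rho t\ge n-2h\ge b$. These sets form a split of width at most $\rho t$, contradicting Lemma \ref{lem:split}(i). This proves the claim.

Now let $\theta_1=\min(1,\rho^2\theta_0)$. Integrating over the level sets of $\pi$ gives
\[\pi(V)\ge\int_0^1(N-|L_\theta|)\,d\theta+\int_0^{\theta_0}\rho|W_\theta|\,d\theta+\int_{\theta_1}^1\frac{|Z_\theta|}{\rho}\,d\theta,\]
because the three integrals use disjoint ranges of levels. The interval $(\theta_0,\theta_1)$ has length at most $(\rho^2-1)\theta_0$, and on it $N-|L_\theta|\ge|A|\ge n-t_+$. Hence \eqref{eq:low} and \eqref{eq:high} give $\pi(V)>n$, a contradiction.
\end{proof}

We keep this value of $\delta$. By Lemma \ref{lem:degree}, for any prices,
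\begin{equation}\label{eq:cheap}
\text{every vertex $z$ has a red neighbor of price at most }\max(\pi(z),c_\delta).
\end{equation}

\begin{lemma}\label{lem:push}
Fix prices $\pi$ and a vertex $w$ with $R(w)\ne\emptyset$. Let $m$ be the least price in $R(w)$, and let $F=\{\pi\ge m\}$. Consider a part with odd weight $p'$, even weight $q'$, and $1$-limb of weight $\ell'$. Let $j\ge0$ and $\delta\le\delta'\le N$ satisfy $q'+j\le\delta$ and $p'-\ell'+j\le\delta'$.

Suppose there is a red matching of size $t\in[0,q']$ from $R(w)$ to $V\setminus F$ in which every head has a red neighbor of price at most $\max(m,c_{\delta'})$. Then the part can be placed in red, with its hub at $w$, at a cost $C$ satisfying
\[C+j\max(m,c_\delta)\le\pi(V)+m\,(p'+q'+j-|F|-t).\]
When $\delta'=\delta$, the condition on the heads holds automatically.
\end{lemma}
\begin{proof}
The last sentence follows from \eqref{eq:cheap}. Let $z_0\in R(w)$ have price $m$, and put the $1$-limb at $z_0$. With probability $\theta=t/q'$, choose an edge of the matching in proportion to its weight. Put the roots of the long limbs on its tail, the even nodes on its head, and the tip of the $3$-limb on a cheapest red neighbor of the head. With probability $1-\theta$, put all odd nodes at $z_0$ and the even nodes at a cheapest red neighbor of $z_0$.

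We bound the expectation of $C+j\max(m,c_\delta)$, treating $j$ as extra weight bought at price $\max(m,c_\delta)$. The weight on the heads contributes at most $\pi(V\setminus F)$. The other weight contributes $m(p'+q'+j-t)$, plus its excess over the price $m$. There are three sources of excess:
\begin{itemize}
\item weight at most $t$ on the tails, which overloads no vertex;
\item weight $q'-t+j$, with excess at most $(c_\delta-m)_+$ per unit;
\item a fraction $\theta$ of the tip of the $3$-limb, with excess at most $(c_{\delta'}-m)_+$ per unit.
\end{itemize}
The first two weigh at most $q'+j\le\delta$ together. All three weigh $\theta(p'-\ell')+(1-\theta)q'+j\le\delta'$. So, keeping the first in place, we can spread the second over $\{\pi\ge c_\delta\}$ and the third over $\{\pi\ge c_{\delta'}\}$ without overloading any vertex. The total excess is therefore at most $\pi(F)-m|F|$, and the bound follows.
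\end{proof}

\subsection{The Even Weight Is Large}\label{sec:large}

This case does not need a rich edge.

\begin{lemma}\label{lem:large}
We have $a_2\le\kappa$ and $q\le N/2$.
\end{lemma}
\begin{proof}
Suppose that $a_2>\kappa$ or $q>N/2$. Then $q\ge\tau$, so $p\le N/2$. There is no split of width at most $\tau$, by Lemma \ref{lem:split}(iii) in the first case and Lemma \ref{lem:split}(ii) in the second. Consequently, in both colors,
\begin{equation}\label{eq:open}
\text{if $A\subseteq F$ and $|A|\ge N/2$, there is a matching of size $(n-|F|)_+$ from $A$ to $V\setminus F$.}
\end{equation}
Indeed, otherwise the two sets in \eqref{eq:cover} have mass at least $\kappa$ each and form a split of width less than $n-|A|\le\tau$.

We first strengthen Lemma \ref{lem:degree} by replacing $\delta$ with $N/2$. This is needed only if $q<N/2$, in which case $a_2>\kappa\ge\tau$ and $\delta=q$. Suppose that $w$ has a red loop and $|R(w)|\ge N/2$, and take a certificate for $ww$. Apply Lemma \ref{lem:push} to the part at $y$, with $j=b_1$, $\delta'=\delta$, and the matching from \eqref{eq:open}. It gives $C+b_1\max(m,c_\delta)\le\pi(V)-ma_1$. By \eqref{eq:cheap}, the part at $x$ can be placed at cost at most $ma_1+b_1\max(m,c_\delta)$, a contradiction. Hence every vertex has degree at least $N/2$ in the color opposite to its loop.

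Some edge has both ends of degree at least $N/2$ in its own color. To see this, suppose that the vertices of red degree at least $N/2$ have mass at least $N/2$. Either they span a red edge, or they form a blue clique. Let $uv$ be such an edge, say red, chosen so that the union of the two neighborhoods in its color is as large as possible.

Take a certificate for $uv$, and let $c=c_{N/2}$. Both hubs, and all vertices of price at most $c$, have a red neighbor of price at most $c$. Thus $cN/2\le\pi(V)<cn$. Hence $\tau>0$, and
\[\pi(V)=cN/2+\mu\tau\quad\text{for some }0\le\mu<c.\]
Let $\pi^*=(\pi-c)_+$. Call $w\in\{u,v\}$ \emph{ascending} if $R(w)$ contains a vertex of price at most $\mu$. Call it \emph{descending} if some red edge $zz'$ with $z\in R(w)$ has $\pi^*(z)+\pi(z')\le\mu$.

At an ascending vertex, a part with odd weight $p'$ and even weight $q'$ can be placed at cost at most $p'\mu+q'c$. At a descending vertex, it can be placed at cost at most $p'c+q'\mu$. For the latter, put the roots of the long limbs at $z$, the even nodes at $z'$, and the other nodes at price at most $c$, and recall that these roots weigh at most $q'$.

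Suppose that one of $u,v$ is descending and the other is ascending or descending. The weight charged at the rate $c$ is then $a$, $b$, or $p$, each of which is at most $N/2$. The total cost is at most $cN/2+\mu\tau$, which is impossible.

Now let $w\in\{u,v\}$ be a vertex that is not descending. Let $z_0\in R(w)$ have the least price $m$, and put $F=\{\pi\ge m\}$ and $t=(n-|F|)_+\le\tau$. Since $\pi(F)\ge cN/2+\pi^*(V)+m(|F|-N/2)$, we have
\begin{equation}\label{eq:budget}
\pi^*(V)+\pi(V\setminus F)\le(\mu-m)\tau+mt.
\end{equation}
If $t>0$, the matching from $R(w)$ to $V\setminus F$ given by \eqref{eq:open} shows that the left side exceeds $\mu t$. Thus $m\le\mu$, which is also clear if $t=0$. So $w$ is ascending. By the previous paragraph, \emph{neither $u$ nor $v$ is descending}.

The loop at $z_0$ is blue, as otherwise $w$ would be descending. Hence $|R(z_0)|\ge N/2$. Also, $\pi^*>\mu-m$ on $R(w)\cap R(z_0)$. Write $\pi^*=\pi_1+\pi_2$, where $\pi_1=\min(\pi^*,\mu-m)$. Every edge $zz'$ of the matching has $\pi_2(z)+\pi(z')>m$. If $|R(w)\cap R(z_0)|\ge\tau$, we therefore get $\pi_1(V)\ge(\mu-m)\tau$ and $\pi_2(V)+\pi(V\setminus F)>mt$, even when $t=0$. This contradicts \eqref{eq:budget}.

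It follows that $|R(w)\cup R(z_0)|>N-\tau\ge n$. By the choice of $uv$, the set $U=R(u)\cup R(v)$ has mass at least $n$. So we may choose $w$ with $m=0$. Now $|R(z_0)\cap U|\ge\tau$ and $\pi^*(V)\le\mu\tau$, so some $z\in R(z_0)\cap U$ has $\pi^*(z)\le\mu$. The edge $zz_0$ makes $u$ or $v$ descending, a contradiction.
\end{proof}

\subsection{The Even Weight Is Small}\label{sec:small}

We now have $a_2\le\kappa$ and $\delta=\max(q,b)$.

\subsubsection{Notation}
\begin{itemize}
\item A vertex $v$ is \emph{red-open} if $|R(v)|\ge b$ and, for every $F\supseteq R(v)$, there is a red matching of size $(b+a_2-|F|)_+$ from $R(v)$ to $V\setminus F$.
\item A \emph{red lopsided pair} $(P,Q)$ consists of a nonempty set $P$ that is red-complete to a set $Q$, where $|Q|\ge a$ and $|P\cup Q|\ge n$. The two sets may overlap.
\end{itemize}

\begin{lemma}\label{lem:lopsided}
There is no lopsided pair. Moreover, every certificate for a red edge $uv$ is positive on $R(u)$.
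\end{lemma}
\begin{proof}
We first prove the second statement when $v$ is red-open. If the certificate vanishes at a vertex of $R(u)$, then the part at $x$ can be placed at cost at most $b_1c_\delta$. Apply Lemma \ref{lem:push} to the part at $y$, with $w=v$, $j=b_1$, $\delta'=\delta$, and $t=(b+a_2-|F|)_+\le a_2$. The total cost is at most $\pi(V)$, a contradiction.

Next, if $(P,Q)$ is a red lopsided pair, then no $v\in Q$ is red-open. Otherwise, take $u\in P$ and a certificate for $uv$. It is positive on $Q$, so it vanishes at some vertex of $P$. Putting the $b$-nodes there and the $a$-nodes at a cheapest vertex of $Q$ costs at most $\pi(Q)$, a contradiction. It therefore suffices to show that every vertex is open in both colors.

Suppose that $v$ is not red-open, so that $|R(v)|<n$. We claim that $|R(v)|<N/2$, and that some blue lopsided pair $(P,Q)$ has $Q\subseteq B(v)$ and $|Q|>\kappa$. If $|B(v)|\ge n$, both claims hold with the pair $(\{v\},B(v))$. Otherwise $|R(v)|>b$, so \eqref{eq:cover} gives sets $P=R(v)\setminus Z$ and $Q=V\setminus(F\cup Z')$ that are blue-complete to each other, where $F\supseteq R(v)$ and $|F|+|Z|+|Z'|<b+a_2$. Then
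\[|Q|>N-b-a_2\ge\max(a,\kappa)\qquad\text{and}\qquad|P|+|Q|>N-a_2\ge n.\]
As $|Q|\le|B(v)|<n$, the set $P$ is nonempty, so the pair is lopsided. If $|R(v)|\ge N/2$, then $|P|\ge2|R(v)|-n\ge\kappa$, contradicting \eqref{eq:Kab}. This proves the claim.

Let $Y_R$ and $Y_B$ be the sets of vertices that are not red-open and not blue-open, respectively. By the claim, they are disjoint. Each vertex of $Y_R$ has blue degree more than $\kappa\ge N/4$ into $Y_B$, and each vertex of $Y_B$ has red degree more than $N/4$ into $Y_R$. Unless both sets are empty, this gives $|Y_R||Y_B|>(|Y_R|+|Y_B|)N/4\ge(|Y_R|+|Y_B|)^2/4$, which is impossible.
\end{proof}

We will use the following consequence several times. If $P$ and $Q$ are disjoint, nonempty, and complete to each other in one color, and $s=N-|P|-|Q|\le b$, then
\begin{equation}\label{eq:sides}
\kappa\le N-a-s<|P|,|Q|<a,\quad\text{so $(P,Q)$ is a split.}
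\end{equation}

\begin{lemma}\label{lem:rich}
If $uv$ is a rich red edge, then there is a blue split $(P,Q)$ of width less than $n-|R(u)|$ with $Q\cap R(u)=\emptyset$.
\end{lemma}
\begin{proof}
Take a certificate for $uv$. By Lemma \ref{lem:lopsided} and richness, it vanishes at a vertex of $R(v)$. So the part at $y$ can be placed at cost at most $a_2c_\delta$. Define $m$ and $F$ as in Lemma \ref{lem:push} with $w=u$, and set $\delta'=\max(\delta,a-\ell)$ and $t=(a+b_1-|F|)_+\le b_1$.

Let $I$ consist of the vertices in $V\setminus F$ that have no red neighbor of price at most $\max(m,c_{\delta'})$. Then $I$ is blue-complete to $V\setminus F$, and $|R(I)|<\delta'$. If $I\ne\emptyset$, Lemma \ref{lem:degree} forces $\delta'=a-\ell$, so $|R(I)|-\kappa\le\min(h,\lambda)$ by \eqref{eq:lambda}. Hence $|I|<b$ by Lemma \ref{lem:clique}.

There is no red matching of size $t$ from $R(u)$ to $V\setminus(F\cup I)$. Otherwise, Lemma \ref{lem:push} applied to the part at $x$ with $j=a_2$ would give total cost at most $\pi(V)$. So $t>0$, and we obtain $Z$ and $Z'$ as in \eqref{eq:cover}. The sets
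\[P=(R(u)\setminus Z)\cup I\qquad\text{and}\qquad Q=V\setminus(F\cup I\cup Z')\]
are blue-complete to each other. They are nonempty, because $|Z|<b_1\le a$ and $|Q|>N-a-b_1-b\ge0$. They miss mass $|F|-|R(u)|+|Z|+|Z'|<n-|R(u)|\le b$, so \eqref{eq:sides} finishes the proof.
\end{proof}

\begin{lemma}[Due to Norin, Sun, and Zhao, proof of Lemma 2.3 in \cite{NSZ}]\label{lem:count}
For every partition of $V$ into nonempty sets $V_1$ and $V_2$, there is an edge between them whose two neighborhoods in its own color cover mass at least $3N/4$.
\end{lemma}
\begin{proof}
An edge $uv$ fails to cover $w$ exactly when $uw$ and $vw$ both have the color opposite to $uv$. Fix $v\in V_2$. An unordered pair $\{u,w\}\subseteq V_1$ gives one such failure if $vu$ and $vw$ differ in color, and none otherwise. These pairs have total mass at most $|V_1|^2/4$. Adding the symmetric count, all failures have total mass at most $|V_1||V_2|N/4$. The lemma follows by averaging.
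\end{proof}

\begin{lemma}\label{lem:small}
There is no rich edge.
\end{lemma}
\begin{proof}
Suppose that there is a rich blue edge. By Lemma \ref{lem:rich}, there is a red split of width less than $b$.

There cannot also be a blue split of width less than $b$. If there were, all four sides would meet the set of vertices covered by both splits, and then some pair of these vertices would be separated by both. Hence, by Lemma \ref{lem:rich}, \emph{no red edge is rich}. In particular,
\begin{equation}\label{eq:reddeg}
\text{every vertex in a side of a red split of width less than $b$ has red degree less than $a$.}
\end{equation}

Some rich blue edge $uv$ has $|B(u)|>N-a$. This is clear if all red degrees are less than $a$. Otherwise, apply Lemma \ref{lem:count} with $V_1=\{v:|R(v)|\ge a\}$. As $3N/4\ge n$, the resulting edge cannot be red, and we take $u$ to be its end in $V_2$. Lemma \ref{lem:rich} now gives a red split of width less than $h$. In particular, $h>0$.

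Let $(P,Q)$ be a red split of least width, and let $S=V\setminus(P\cup Q)$. By \eqref{eq:sides}, the sides of any split of width less than $h$ have mass at least
\[g=N-a-h=a+2e-b\ge h+b/2.\]
Since $h\le21b/26$ and $e>h/6$, we have
\begin{equation}\label{eq:g}
gb\ge2h^2\qquad\text{and}\qquad ge>h^2/4.
\end{equation}
For $w\in V$, let $X(w)=|B(w)\cap P|$ and $Y(w)=|B(w)\cap Q|$. Call $w$ \emph{broad} if both are positive and their sum is at least $2h$.

\emph{Finding broad vertices.} Suppose that $P_0\subseteq P$ and $Q_0\subseteq Q$ have mass at least $g$, and that $S_0\subseteq S$ contains every vertex with blue neighbors in both. Let
\[\psi(w)=\frac{|B(w)\cap P_0|}{|P_0|}+\frac{|B(w)\cap Q_0|}{|Q_0|}-1.\]
By \eqref{eq:reddeg}, the mass-weighted sum of $\psi$ over $V$ exceeds $2(N-a)-N=e$. Outside $S_0$, we have $\psi\le0$. So some $w\in S_0$ has $\psi(w)\ge e/|S_0|\ge e/h$. Then $X(w)+Y(w)\ge g(1+e/h)=gb/h\ge2h$. Hence
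\begin{equation}\label{eq:broad}
\text{some broad vertex $w$ has }\min(X(w),Y(w))\ge ge/|S_0|.
\end{equation}
Taking $(P_0,Q_0,S_0)=(P,Q,S)$ shows that broad vertices exist. Choose a broad vertex $u$ that maximizes $\min(X(u),Y(u))$, and write $X=X(u)$ and $Y=Y(u)$.

\emph{A second split.} We claim that
\begin{equation}\label{eq:bluedeg}
|B(u)|\ge N-a\qquad\text{or}\qquad|B(u)|\ge\kappa+\max(X,Y).
\end{equation}
Indeed, suppose that $|R(u)|>a$. If $u$ has a red neighbor in $P$, then $|R(u)\cup Q|<n$, since that edge is not rich. If it has none, then $P\subseteq B(u)$. Either way, $|B(u)\setminus Q|\ge\kappa$. Likewise $|B(u)\setminus P|\ge\kappa$, which proves \eqref{eq:bluedeg}.

As $\max(X,Y)\ge h$, it follows that $|B(u)|\ge a$. If, say, $X\ge h$, then any $v\in B(u)\cap Q$ has $|B(u)\cup B(v)|\ge N-a+h=n$, so $uv$ is rich. By Lemma \ref{lem:rich}, there is a red split $(P',Q')$ with $Q'\cap B(u)=\emptyset$ such that $S'=V\setminus(P'\cup Q')$ satisfies $|S'|<n-|B(u)|\le b$.

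If a side of one split meets a side of the other, then by \eqref{eq:reddeg} the two opposite sides have a union of mass less than $a\le2b$, so they meet as well. The four pairs of sides cannot all meet, since then
\[|P'|\le|P'\setminus P|+|P'\setminus Q|<2a-|P|-|Q|=|S|-e<b.\]
At least one pair meets, because $|Q'|>|S|$. After exchanging $P$ and $Q$ if necessary, we may therefore assume that $P\cap P'$ and $Q\cap Q'$ are nonempty, while $P\cap Q'=P'\cap Q=\emptyset$. Using \eqref{eq:sides}, we get
\[Y\le|Q\setminus Q'|<a-|Q'|<|S'|-e<n-e-|B(u)|.\]
The second alternative in \eqref{eq:bluedeg} would give $X+Y<n-e-\kappa=2h$. So the first alternative holds, and $|S'|<h$.

\emph{Uncrossing.} Both $(P\cap P',Q\cup Q')$ and $(P\cup P',Q\cap Q')$ are red-complete pairs of disjoint nonempty sets. The masses that they miss add up to $|S|+|S'|$. By \eqref{eq:sides} and the choice of $S$, each misses at least $|S|$, and hence each misses at most $|S'|<h$. Thus $P\cap P'$ and $Q\cap Q'$ have mass at least $g$.

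Apply \eqref{eq:broad} to these two sets, with $S_0=S\cap S'$. By the choice of $u$, we get $Y|S_0|\ge ge$. But $Q\setminus Q'\subseteq S'\setminus S$, so $Y+|S_0|\le|S'|<h$. Hence $ge<h^2/4$, contradicting \eqref{eq:g}.
\end{proof}

We now drop the standing assumptions.

\begin{lemma}\label{lem:fit}
If \eqref{eq:hyp} holds and the template has a rich edge, then the skeleton fits.
\end{lemma}
\begin{proof}
Otherwise, Lemma \ref{lem:small} applies and gives a contradiction.
\end{proof}

Appendix \ref{sec:transfer} deduces our upper bound from Lemma \ref{lem:fit}.

\begin{lemma}\label{lem:upper}
Uniformly over all $(t_1,t_2)$-trees $T$ with $t_1\le2t_2$, we have $r(T)\le(1+o(1))r_0$, where
\[r_0=\max\Big(r(D(t_1,t_2)),\ t_1+2t_2,\ \frac{10t_1+5t_2}6,\ \frac{21t_1}{10}\Big).\]
\end{lemma}

\section{Conclusion}\label{sec:conclusion}

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$, every sufficiently large $(t_1,t_2)$-tree $T$ with $t_1\le2t_2$ satisfies
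\[r(T)\le(1+\varepsilon)\,r(D(t_1,t_2)).\]
\end{theorem}
\begin{proof}
By Lemma \ref{lem:lower}, we have $r_0=(1+o(1))r(D(t_1,t_2))$. Now apply Lemma \ref{lem:upper}.
\end{proof}

\begin{corollary}\label{cor:main}
Let $T$ be a $(t_1,t_2)$-tree.
\begin{enumerate}
\item If $t_1\le1.699\,t_2$, then $r(T)=(1+o(1))(t_1+2t_2)$.
\item If $T$ is sufficiently large, then $r_B(T)\le r(T)\le1.054\,r_B(T)$, whatever the ratio $t_1/t_2$.
\item All $(2k,k)$-trees satisfy $r(T)\le(4.2+o(1))k$ if and only if $r(D(2k,k))=(4.2+o(1))k$.
\end{enumerate}
\end{corollary}
\begin{proof}
By \cite[Theorem 1.5]{NSZ}, we have $r(D(t_1,t_2))\le t_1+2t_2-1$ for $t_1\le1.699\,t_2$. With Theorem \ref{thm:main} and Lemma \ref{lem:lower}, this gives (1).

By \cite[Theorem 3.3 and Corollary 4.2]{NSZ}, applied to the point $(0.525,0.2883)$,
\[r(D(t_1,t_2))\le\max\Big(2t_1,\ t_1+2t_2,\ \frac{t_1}{0.475},\ \frac{t_1+t_2}{0.7117}\Big)+1.\]
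For $t_1\le2t_2$, this is at most $1.0539(t_1+2t_2)+1$, which gives (2) in that range. If $t_1>2t_2$, first add leaves to $T$ until its smaller class has size $\lceil t_1/2\rceil$. This raises $r_B$ by at most one.

Part (3) follows directly from Theorem \ref{thm:main} and Lemma \ref{lem:lower}.
\end{proof}

By Lemma \ref{lem:lower}, the constant $1.699$ cannot be raised above $1.75$, and $1.054$ cannot be lowered below $1.05$. By Theorem \ref{thm:main}, the best possible value of each constant is determined by double stars alone. Three problems remain open.
\begin{enumerate}
\item {[Double stars.]} We do not evaluate $r(D(t_1,t_2))$ for $1.699<t_1/t_2\le2$. An asymptotic formula for it would now also give one for $f(t_1,t_2)$.
\item {[Larger ratios.]} The ratio at which double stars stop being asymptotically extremal lies between $2$ and $3$. What is it?
\item {[Exact values.]} Does $r(T)=t_1+2t_2-1$ hold for every large tree with $t_1\le1.699\,t_2$?
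\end{enumerate}

\appendix
\section{From Skeletons to Trees}\label{sec:transfer}

We prove Lemma \ref{lem:upper}, using Szemer\'edi's regularity lemma and standard properties of regular pairs \cite{KS}. Here $|\cdot|$ denotes cardinality, and we ignore rounding. Choose constants
\[1/|T|\ll\xi\ll\varepsilon_0\ll\varepsilon\ll\eta\ll\beta\ll d\ll1/k\ll\gamma\ll1,\]
and fix a $2$-coloring of the complete graph on $(1+25\gamma)r_0$ vertices. We will find a monochromatic $T$. Note that $r_0\le4|T|$, by greedy embedding in the denser color.

\subsection{The skeleton}
Root $T$. Repeatedly select a deepest vertex whose remaining subtree has more than $\xi|T|$ vertices, and remove that subtree. Call the selected vertices and the root \emph{seeds}. The components left by deleting the seeds have at most $\xi|T|$ vertices each. If a seed directly below a component is not in the same bipartition class as the seed directly above that component, make its parent a seed too.

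There are now at most $3/\xi$ seeds. Call the remaining components \emph{shrubs}. All seeds adjacent to a given shrub lie in one class. Call the seeds in the class of size $t_2$ \emph{$x$-seeds} and the others \emph{$y$-seeds}, and assign each shrub to the corresponding hub.

Number the levels of each shrub from $1$, starting at its top vertex. Map the shrub to a limb of its hub as follows.
\begin{itemize}
\item A single vertex goes to the $1$-limb.
\item A shrub with at least as many vertices on even levels as on odd levels goes to the $2$-limb, with its odd levels on the root and its even levels on the tip.
\item Any other shrub goes to the $3$-limb. Its top vertex goes to the root, its even levels to the second node, and its other odd levels to the tip.
\end{itemize}
Give each node weight $\gamma|T|$ plus the number of vertices mapped to it. These weights do not decrease along limbs. Increase the weights of the $1$-limbs so that $a=t_1+6\gamma|T|$ and $b=t_2+6\gamma|T|$. Then $a\le(1+18\gamma)t_1$ and $b\le(1+18\gamma)t_2$, and \eqref{eq:hyp} holds with $N=(1+19\gamma)r_0$.

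Consider any template with $k$ vertices and total mass $N$. Blow up each vertex to a clique of order $\lceil r_0/k\rceil$ in the color of its loop. The resulting coloring contains a monochromatic $D(t_1,t_2)$, whose central edge gives a rich edge of the template. By Lemma \ref{lem:fit},
\begin{equation}\label{eq:allfit}
\text{the skeleton fits in every template with $k$ vertices and mass $N$.}
\end{equation}

\subsection{A reduced graph with loops}
Take an $\varepsilon_0$-regular partition of the coloring into at least $1/\varepsilon_0$ parts. Inside each part, take an $\varepsilon$-regular partition into at least $1/\varepsilon$ \emph{clusters}, and then a maximal matching of regular pairs of clusters. This gives disjoint $\varepsilon$-regular pairs $(U_j^0,U_j^1)$, indexed by a set $H$ of bounded size, that cover $M\ge(1+24\gamma)r_0$ vertices. Give $j\in H$ a loop in the majority color of its pair. A \emph{random index} takes the value $j$ with probability $2|U_j^0|/M$.

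Call $ij$ \emph{good} if $i$ and $j$ come from distinct parts that form an $\varepsilon_0$-regular pair, and let $\omega_{ij}$ be the red density of that pair. All four pairs of clusters between $i$ and $j$ are then $\varepsilon$-regular, with red density $\omega_{ij}\pm\varepsilon$. For other pairs, set $\omega_{ij}=1/2$. Two independent random indices are good with probability $1-O(\varepsilon_0)$. The \emph{red edges} of $H$ are the red loops and the good pairs with $\omega_{ij}\ge d$. Blue edges are defined likewise, using $1-\omega_{ij}$.

Fix a red edge $ii'$ of $H$. A \emph{site} is an index $j$ together with colors for the pairs $ij$ and $i'j$, which are a single pair if $i=i'$. Let $\nu$ be the distribution on sites in which $j$ is a random index and each pair is independently red with probability $\omega_{ij}$ or $\omega_{i'j}$, respectively. A \emph{site placement} sends $x$ to $i$, $y$ to $i'$, and the nodes to sites with indices outside $\{i,i'\}$. It must send skeleton edges to red edges of $H$, and the site of each root must color the pair to its hub red. We make the same definitions in blue.

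We claim that some edge of $H$ admits a random site placement whose expected loads are at most $(1-\gamma)M\nu$. Suppose not. By separation, each ordered, colored edge has nonnegative prices on its sites, of $\nu$-mean at most $1$, under which every site placement costs more than $(1-\gamma)M$. Every node weighs at least $\gamma|T|$, so we may truncate the prices at $C=M/(\gamma|T|)=O(1/\gamma)$.

Sample $k$ independent random indices. Keep their loop colors, and color each pair $ij$ independently, choosing red with probability $\omega_{ij}$. With probability $1-O(k^2d)$, all pairs are good and each is an edge of $H$ in the color it received. Now condition on one or two of the samples and on the color of their edge. The other samples give independent sites with distribution $\nu$. By Hoeffding's inequality, their prices sum to at most $(1+\gamma)k$, except with probability $\exp(-2\gamma^2k/C^2)$. Hence some outcome has these properties at all $k^2$ ordered edges.

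Regard this outcome as a template of mass $N$. At any edge, give its ends price $C$ and give the other vertices the prices of their sites. Every placement at that edge costs more than $(1-\gamma)M$, whereas
\[\pi(V)\le(1+\gamma+2C/k)N\le(1-\gamma)M.\]
This contradicts \eqref{eq:allfit} and proves the claim.

Say that the edge $ii'$ in the claim is red, and let $X=U_i^0$ and $Y=U_{i'}^1$. For each limb, send the root to a uniformly random one of the two clusters at its index, and alternate the superscript along the limb. This gives each limb a distribution on \emph{routes}. A route is a sequence of clusters other than $X$ and $Y$. Consecutive clusters, as well as the first cluster and the cluster of the hub, form regular pairs of red density at least $d-\varepsilon$.

For a cluster $U$ with index $j\notin\{i,i'\}$, let $\omega=\omega_{ij}$ if $ij$ is a red edge of $H$, and $\omega=0$ otherwise. Define $\omega'$ likewise from $i'$. The expected loads on $U$ from all nodes, from roots at $x$, from roots at $y$, and from all roots are at most $(1-\gamma)|U|$ times
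\begin{equation}\label{eq:loads}
1,\qquad\omega,\qquad\omega',\qquad\text{and}\qquad\omega+\omega'-\omega\omega',
\end{equation}
respectively.

\subsection{The embedding}
From now on, all neighborhoods are red. A seed is \emph{heavy} if its degree in $T$ is at least $\beta|T|$, and \emph{light} otherwise. There are at most $2/\beta$ heavy seeds. Choose independent uniformly random images for them, in $X$ for $x$-seeds and in $Y$ for $y$-seeds.

By regularity, the following holds with probability bounded below in terms of $\beta$ and $d$. The images are distinct, and all edges between those in $X$ and those in $Y$ are red. Moreover, the common neighborhood $X^*\subseteq X$ of the heavy $y$-seeds has size at least $\eta|X|$, and likewise for $Y^*\subseteq Y$.

Call a cluster $U$ \emph{sound} if every set of heavy seeds, taken from hubs whose density $\omega$ or $\omega'$ is positive, has a common neighborhood in $U$ whose relative size is within $\eta$ of the product of these densities. Each cluster is sound with probability $1-O_\beta(\varepsilon)$. By Markov's inequality, we can fix images as in the previous paragraph such that, for each limb, the routes starting in unsound clusters have probability at most $\eta^2$.

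For a heavy seed $s$, let $E_s(U)$ be the expected number of shrubs directly below $s$ that start in $U$ when each shrub follows a random route of its limb. In every sound cluster $U$, reserve the following disjoint sets.
\begin{itemize}
\item If $\omega>0$, reserve a set $U_x$ of $\eta|U|$ common neighbors of the heavy $x$-seeds. For each heavy $x$-seed $s$, also reserve a set $U_s$ of $E_s(U)+\eta|U|$ neighbors of $s$.
\item If $\omega'>0$, reserve the corresponding sets for $y$.
\end{itemize}
After $U_x$ and $U_y$ are chosen, the sets $U_s$ exist by Hall's theorem. Indeed, one heavy $x$-seed has at least $(\omega-\eta)|U|$ neighbors, and one heavy $y$-seed has at least $(\omega'-\eta)|U|$. One of each together have at least $(\omega+\omega'-\omega\omega'-3\eta)|U|$. So \eqref{eq:loads} gives Hall's condition. Call the unreserved part of each cluster its \emph{pool}. Its size exceeds by at least $\gamma|U|/2$ the expected number of shrub vertices in $U$ that are not counted by the $E_s(U)$.

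We process the seeds from the root downward. At each seed, we embed it if it is light, and then embed the shrubs directly below it, one at a time. We describe this for an $x$-seed $s$, the other case being symmetric. If $s$ is light, its target set is $X^*$.

Each shrub chooses a random route of its limb, conditioned on being \emph{allowed}. An allowed route starts in a sound cluster $U$. If $s$ is light, we also require that its image is adjacent to at least a $d/2$ fraction of the unused vertices both in $U_x$ and in the pool of $U$, at the time when $s$ is embedded. The vertices of a shrub whose route starts in $U$ have these target sets:
\begin{itemize}
\item Parents of seeds go to $U_x$. They lie on odd levels, so this respects the route.
\item Otherwise, the top vertex goes to $U_s$. For light $s$, this is a set of $\gamma d|U|/20$ unused neighbors of $s$ in the pool, set aside only while $s$ is being processed.
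\item Every other vertex goes to the pool of the cluster prescribed by the route.
\end{itemize}
We embed each vertex other than a heavy seed at an unused vertex of its target set, adjacent to the image of its parent. For a shrub vertex, we require adjacency to a $d/2$ fraction of the unused part of each target set of its children. There are at most two such sets. For a light $x$-seed, we require the same for $Y^*$, and also that the allowed routes of each limb have probability at least $1-2\eta^2$. All edges at heavy seeds are red by the choice of the target sets.

These choices are possible as long as the unused part of every target set is at least an $\eta/2$ fraction of its cluster. Between the embedding of a vertex and that of its child, at most $\xi|T|+3/\xi$ vertices of the child's target set are used, unless that set lies entirely in the neighborhood of the parent. So at least a $d\eta/8$ fraction of the cluster is available. By regularity, and by Markov's inequality for light seeds, our requirements exclude only an $O(\varepsilon/\eta^2)$ fraction.

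It remains to see that no target set runs low. Stop the process if one does. Given the past, each shrub chooses each route with at most $1+3\eta^2$ times its original probability. The squares of the shrub sizes sum to at most $\xi|T|^2$. By Azuma's inequality, the number of vertices routed to a given pool or set $U_s$ is at most $1+3\eta^2$ times its original expectation, plus $\xi^{1/3}|T|$, except with probability $\exp(-\xi^{-1/3}/2)$. There are $O_{\varepsilon_0}(1/\xi)$ such sets, so all these bounds hold together with positive probability.

In that event, the slack reserved above suffices for the pools and for the sets $U_s$ with $s$ heavy. For light $s$, note that a route starts in $U$ with probability at most $|U|/(\gamma|T|)$, by \eqref{eq:loads}. So at most $2\beta|U|/\gamma$ vertices of $U_s$ are used. Finally, each of the sets $X^*$, $Y^*$, $U_x$, and $U_y$ receives at most $3/\xi$ vertices. Thus the process never stops early, and it produces a red copy of $T$. As $\gamma$ is arbitrarily small, Lemma \ref{lem:upper} follows. \qed

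\begin{thebibliography}{99}
\bibitem{Burr} S.~A. Burr, \emph{Generalized Ramsey theory for graphs---a survey}, Graphs and Combinatorics, Lecture Notes in Math. 406, Springer, 1974, 52--75.
\bibitem{DRS} S.~Das, B.~Reed, and J.~Skokan, \emph{On balance, to what degree is Burr's conjecture true?}, arXiv:2606.11410 (2026).
\bibitem{DPRS} A.~Davoodi, D.~Piguet, H.~\v{R}ada, and N.~Sanhueza-Matamala, \emph{The asymptotic version of the Erd\H{o}s--S\'os conjecture and beyond}, arXiv:2603.17755 (2026).
\bibitem{EFRS} P.~Erd\H{o}s, R.~J. Faudree, C.~C. Rousseau, and R.~H. Schelp, \emph{Ramsey numbers for brooms}, Congr. Numer. 35 (1982), 283--293.
\bibitem{GHK} J.~W. Grossman, F.~Harary, and M.~Klawe, \emph{Generalized Ramsey theory for graphs, X: double stars}, Discrete Math. 28 (1979), 247--254.
\bibitem{HLT} P.~E. Haxell, T.~\L uczak, and P.~W. Tingley, \emph{Ramsey numbers for trees of small maximum degree}, Combinatorica 22 (2002), 287--320.
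\bibitem{KKKV} C.~Karamchedu, M.~Karamchedu, M.~Klawe, and A.~R. Vindas-Mel\'endez, \emph{Ramsey numbers of most even-linked double stars}, arXiv:2611.19632 (2026).
\bibitem{KS} J.~Koml\'os and M.~Simonovits, \emph{Szemer\'edi's regularity lemma and its applications in graph theory}, Combinatorics, Paul Erd\H{o}s is Eighty, Vol.~2, J\'anos Bolyai Math. Soc., 1996, 295--352.
\bibitem{MPY} R.~Montgomery, M.~Pavez-Sign\'e, and J.~Yan, \emph{Ramsey numbers of trees}, arXiv:2509.07934 (2025).
\bibitem{NSZ} S.~Norin, Y.~R. Sun, and Y.~Zhao, \emph{Asymptotics of Ramsey numbers of double stars}, arXiv:1605.03612 (2016).
\bibitem{PS} D.~Piguet and M.~Stein, \emph{An approximate version of the Loebl--Koml\'os--S\'os conjecture}, J. Combin. Theory Ser. B 102 (2012), 102--125.
\bibitem{Zhao} Y.~Zhao, \emph{Proof of the $(n/2-n/2-n/2)$ conjecture for large $n$}, Electron. J. Combin. 18 (2011), Paper 27.
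\end{thebibliography}

\end{document}
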